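# A short electrical proof of the power of two choices for random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the choice random walk, a controller picks each step from two independent uniformly random neighbours. We prove that the controller can cover any connected graph in expected time at most $144\,t_{\rm hit}\log_2(8\Delta t_{\rm rel})$. This strengthens the main cover-time theorem of Georgakopoulos, Haslegrave, Sauerwald and Sylvester, and gives linear cover time on all bounded-degree expanders. The proof uses only the variational formula for the spectral gap, Thomson's principle and the commute-time identity.

## 1. Introduction

Let $G=(V,E)$ be a connected simple graph with $n\ge3$ vertices, $m$ edges and maximum degree $\Delta\ge 2$. Write $\operatorname{vol}(S)=\sum_{x\in S}d(x)$ and $\pi(S)=\operatorname{vol}(S)/(2m)$. Let $P$ be the transition matrix of the simple random walk, and $t_{\rm hit}$ its largest expected hitting time. Let $t_{\rm rel}=1/(1-\lambda_2)\ge1$, where $\lambda_2$ is the second largest eigenvalue of $(I+P)/2$.

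At each step of the *choice random walk* (CRW), a controller is offered two independent uniform neighbours of the current vertex and moves to one of them. The controller knows the graph and the history, and may randomise. Let $H^{\rm two}_v(u)$ be the optimal expected time to reach $u$ from $v$, and $t^{\rm two}_{\rm hit}$ its maximum over $u,v$. Let $t^{\rm two}_{\rm cov}$ be the optimal expected time to visit every vertex, from the worst starting vertex.

### Previous results

The main cover-time theorem of Georgakopoulos, Haslegrave, Sauerwald and Sylvester [4, Theorem 6.1] states that every connected graph satisfies

$$
t^{\rm two}_{\rm cov}=O\!\left(t_{\rm hit}\cdot\log\Delta\cdot\log\frac{d_{\rm avg}\,t_{\rm rel}\log n}{d_{\min}}\right).\tag{1}
$$

It gives their bounds of $O(n\log\log n)$ for bounded-degree expanders and $O(n\log(np)\log\log n)$ for $G(n,p)$. Their proof first establishes a probability-boosting theorem, using a potential function on the tree of trajectories and an inductive power-mean inequality. It combines this with a mixing estimate in a two-stage strategy.

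Olesker-Taylor, Sauerwald and Sylvester [7] improved the bound to $O(n)$ for bounded-degree *regular* expanders. They reweight the edges, and must prove a robustness theorem showing that the reweighted walk keeps a spectral gap. Their bound is exponential in $t_{\rm rel}$.

Bukh and Dubroff [3] proved a bound of $n^{1+o(1)}$ for all bounded-degree graphs, which Tung and Ueltzen [8] improved to $O(n\log^3 n)$. These three papers work with the $\varepsilon$-biased walk, which the CRW can simulate when $\varepsilon\le1/\Delta$. None of their bounds implies (1).

### What is new

**Theorem.** *Put $\delta=1/\log_2(8\Delta t_{\rm rel})$. Then*

$$
t^{\rm two}_{\rm cov}\le144\,t_{\rm hit}\log_2(8\Delta t_{\rm rel}),
\qquad\text{and}\qquad
H_v^{\rm two}(u)\le36\,t_{\rm hit}\,\pi(u)^{\delta}\quad\text{for all }u,v.
$$

The product of logarithms in (1) becomes a sum, and the terms $\log n$ and $d_{\rm avg}/d_{\min}$ disappear. The theorem also removes the regularity assumption from the linear bound of [7], and improves the bound for $G(n,p)$ to $O(n\log(np))$.

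The idea is that an electric current between two vertices dissipates most of its energy on a small set. Raising the conductances there greatly reduces the effective resistance and costs little total weight, so it shortens the commute time. No boosting theorem or mixing estimate is needed, and neither is any information about the spectrum of the reweighted walk.

Some ingredients are borrowed. Weights that decay exponentially with distance appear in [2, 4, 7], and phases that halve the unvisited set appear in [7]. Lemma 1 is [4, Corollary 3.2], which we reprove. Using level sets of the voltage to estimate resistance is a standard technique; see for example [1].

The whole proof is in Section 3. An independent appendix gives short proofs of the results of [4] on tori and trees, and of the hitting-time bound that accompanies (1) there. We do not treat the extremal hitting-time bound or the complexity results of [4].

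## 2. Textbook facts

Orient the edges arbitrarily, and put $\nabla f(e)=f(x)-f(y)$ for $e=(x,y)$. The following facts are in [6, Chapters 9, 10 and 13].

**Spectral gap.** If $\sum_x d(x)g(x)=0$, then

$$
\sum_x d(x)g(x)^2\le t_{\rm rel}\sum_e\nabla g(e)^2.\tag{2}
$$

**Unit current.** For $u\ne v$ there is a voltage $g:V\to\mathbb R$, unique up to an additive constant, such that $\nabla g$ is a unit flow from $u$ to $v$. Equivalently,

$$
\sum_e\nabla g(e)\nabla f(e)=f(u)-f(v)\qquad\text{for all }f:V\to\mathbb R.\tag{3}
$$

The energy of this current on an edge $e$ is $\nabla g(e)^2$. Its total energy is the effective resistance $R(u,v)$.

**Thomson's principle and commute times.** Given positive edge weights $w$ with total $w(E)$, the *$w$-walk* leaves each vertex along an edge chosen with probability proportional to its weight. Its expected time to go from $v$ to $u$ and back equals

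$$
2w(E)R_w(u,v),\qquad\text{where}\quad R_w(u,v)=\min_\theta\sum_e\frac{\theta(e)^2}{w(e)},\tag{4}
$$

and $\theta$ ranges over unit flows from $u$ to $v$. Taking $w\equiv1$ gives $2mR(u,v)\le2t_{\rm hit}$.

## 3. The proof

**Lemma 1.** *If the weights of any two edges sharing a vertex differ by a factor of at most $2$, then the CRW can simulate the $w$-walk.*

*Proof.* At a vertex of degree $d$, let $q$ be the desired distribution on its neighbours, and let $q_0=\min_yq(y)$. Then $0\le q(y)-q_0\le q_0\le1/d$. Accept the first offer $y$ with probability $d\cdot(q(y)-q_0)$, and otherwise take the second offer. The first offer is rejected with total probability $dq_0$. So we move to $y$ with probability $(q(y)-q_0)+q_0=q(y)$. ∎

**Lemma 2.** *Let $u\ne v$ and $\eta>0$. There is a set $A\subseteq V$ with $\operatorname{vol}(A)\le\eta^{-2}t_{\rm rel}\,d(u)$ such that the unit current from $u$ to $v$ has total energy at most $2\eta R(u,v)$ on the edges with no end in $A$.*

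*Proof.* Write $R=R(u,v)$, normalise the voltage so that $\sum_xd(x)g(x)=0$, and set

$$A=\{x:|g(x)|>\eta R\}.$$

By (2), $\operatorname{vol}(A)\,\eta^2R^2\le t_{\rm rel}R$. One unit of current leaves $u$ along $d(u)$ edges, so $R\ge1/d(u)$ by Cauchy–Schwarz. This gives the volume bound.

Let $f$ be $g$ truncated to the interval $[-\eta R,\eta R]$. Then $\nabla g\,\nabla f\ge0$ on every edge, and $\nabla f=\nabla g$ on edges with no end in $A$. By (3),

$$
\sum_{e:\,e\cap A=\emptyset}\nabla g(e)^2\le\sum_e\nabla g(e)\nabla f(e)=f(u)-f(v)\le2\eta R.\qquad∎
$$

Write $\tau_u$ for the time of the first visit to $u$.

**Lemma 3.** *For every vertex $v$ and nonempty set $U\subseteq V\setminus\{v\}$, there is a single CRW strategy, starting from $v$, under which*

$$\mathbb E\tau_u\le36\,t_{\rm hit}\,\pi(U)^\delta\qquad\text{for all }u\in U.$$

*Proof.* Let $k\ge0$ be the largest integer with $(8\Delta t_{\rm rel})^k\pi(U)\le1$, and put $\eta=2^{-k}$. Maximality gives $\eta<2\pi(U)^\delta$, so it suffices to achieve $\mathbb E\tau_u\le18\eta\,t_{\rm hit}$. If $k=0$, the simple random walk does this. Assume $k\ge1$.

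Let $A$ be the union of the sets given by Lemma 2 for the pairs $(u,v)$ with $u\in U$. Then $\operatorname{vol}(A)\le4^kt_{\rm rel}\operatorname{vol}(U)$. Define

$$w(e)=\max\{1,\;2^{\,k-\operatorname{dist}(e,A)}\},$$

where distance is measured from the nearer end of $e$. By Lemma 1, the CRW can run the $w$-walk.

At most $\Delta^j\operatorname{vol}(A)$ edges are at distance $j$ from $A$. Hence at most $\sum_{j<k}\Delta^j\operatorname{vol}(A)\le\Delta^k\operatorname{vol}(A)$ edges have weight greater than $1$, and

$$
w(E)\le m+(2\Delta)^k\operatorname{vol}(A)\le m+(8\Delta t_{\rm rel})^k\operatorname{vol}(U)\le3m.
$$

Fix $u\in U$, and take $\theta$ in (4) to be the unit current from $u$ to $v$ in the *unweighted* graph. Edges meeting $A$ have weight $1/\eta$, so they contribute at most $\eta R(u,v)$. The other edges have weight at least $1$, so by Lemma 2 they contribute at most $2\eta R(u,v)$. Therefore

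$$
\mathbb E\tau_u\le2w(E)R_w(u,v)\le6m\cdot3\eta R(u,v)\le18\eta\,t_{\rm hit}.\qquad∎
$$

**Proof of the Theorem.** The hitting bound is Lemma 3 with $U=\{u\}$.

To cover $G$, proceed in phases $i=0,1,2,\dots$. At the start of a phase, let $v$ be the current vertex and $U$ the unvisited set. Follow the strategy of Lemma 3 until the unvisited set has $\pi$-measure at most $\pi(U)/2$. Thus $\pi(U)\le2^{-i}$ in phase $i$.

Condition on the history before phase $i$, measure time from its start, and let $T$ be its length. The vertices $u\in U$ with $\tau_u\ge T$ have total measure more than $\pi(U)/2$. Hence $T\,\pi(U)/2\le\sum_{u\in U}\pi(u)\tau_u$, where $\tau_u$ refers to this phase's strategy continued forever. Lemma 3 now gives $\mathbb ET\le72\,t_{\rm hit}2^{-i\delta}$. Summing over the phases,

$$
t^{\rm two}_{\rm cov}\le\frac{72\,t_{\rm hit}}{1-2^{-\delta}}\le\frac{144\,t_{\rm hit}}{\delta},
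$$

since $1-2^{-\delta}\ge\delta/2$ for $0\le\delta\le1$. ∎

## 4. Consequences

**The bound (1).** Put $L=\ln(d_{\rm avg}t_{\rm rel}\ln n/d_{\min})$. Then $\ln(8\Delta t_{\rm rel})\le4\ln\Delta+L$. This is $O(L\ln\Delta)$, because $\ln\Delta\ge\ln2$ and $L\ge\ln\ln3>0$. So the Theorem implies (1) for every graph.

**Expanders.** For the normalised voltage $g$, (3) and (2) give

$$R^2=(g(u)-g(v))^2\le 2\bigl(g(u)^2+g(v)^2\bigr)\le2t_{\rm rel}R/d_{\min}.$$

With (4), this yields the standard bound $t_{\rm hit}\le4m\,t_{\rm rel}/d_{\min}$. So if $t_{\rm rel}=O(1)$ and $\Delta=O(d_{\min})$, then $t_{\rm hit}=O(n)$ and $\pi(u)=O(1/n)$. The Theorem gives

$$
t^{\rm two}_{\rm cov}=O(n\log\Delta),\qquad t^{\rm two}_{\rm hit}=O\bigl(n^{1-\Omega(1/\log\Delta)}\bigr).\tag{5}
$$

In particular, every sequence of bounded-degree expanders has $t^{\rm two}_{\rm cov}=\Theta(n)$, and $t^{\rm two}_{\rm hit}\le n^\alpha$ for some fixed $\alpha<1$ and all large $n$. This contains [4, Theorem 1.4].

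**Random graphs.** Let $np\ge c\ln n$ with $c>1$ fixed. With high probability $G(n,p)$ is connected and, by Chernoff's bounds, all its degrees are $\Theta(np)$. By [5], with high probability all nonzero eigenvalues of its normalised Laplacian are $1+o(1)$, so $t_{\rm rel}=O(1)$.

Thus (5) gives $t^{\rm two}_{\rm cov}=O(n\log(np))$. When $\log(np)=o(\log n)$, it also gives $t^{\rm two}_{\rm hit}\le n^{1-\Omega(1/\log(np))}$. This contains [4, Theorem 1.5] and saves a factor $\log\log n$ in the cover time.

**The factor $\log\Delta$ is necessary.** Take a cubic expander. Replace each vertex by a class of $s$ vertices, and each edge by a complete bipartite graph. This only adds zeros to the spectrum of $P$, so the new graph has $\Delta=3s$, $t_{\rm rel}=O(1)$ and $t_{\rm hit}=O(n)$.

Given its class and the past, each offer is uniform within that class. By the coupon collector bound, each class other than the starting one needs at least $s\ln s$ offers in expectation. There are two offers per step, so $t^{\rm two}_{\rm cov}\ge\frac12(n-s)\ln s$.

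## Appendix. Companion results

Nothing above depends on this appendix. Together with Section 4, it recovers all four cover-time bounds announced in the abstract of [4], as well as [4, Theorem 6.2].

### A. Tori and grids [4, Theorem 1.3]

*On a torus or grid of fixed dimension $D$, we have $t^{\rm two}_{\rm cov}=\Theta(n)$ and $t^{\rm two}_{\rm hit}=\Theta(\operatorname{diam}G)$.*

We follow the argument of [3] for graphs of polynomial growth. To move from $x$ to a neighbour $y$, apply Lemma 1 with $w(e)=2^{-\operatorname{dist}(e,y)}$. Then $R_w(x,y)\le1$ and

$$w(E)\le2D\sum_{z\in\mathbb Z^D}2^{-\|z\|_1}=2D\,3^D.$$

By (4), the move takes expected time at most $4D\,3^D$. Now follow a depth-first tour of a spanning tree, or a shortest path. The lower bounds are trivial. ∎

### B. Trees [4, Theorem 1.2]

*On a tree, the sum of $h(x,y):=H_x^{\rm two}(y)$ over ordered adjacent pairs is at most $8\Delta n$. Following a depth-first tour therefore gives $t^{\rm two}_{\rm cov}\le8\Delta n$.*

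Let $x$ have degree $d$, and let $y$ be a neighbour. From $x$, take $y$ if it is offered. Otherwise take the offer from which returning to $x$ is fastest, return to $x$, and continue optimally. Since $y$ is offered with probability $(2d-1)/d^2$,

$$
(2d-1)\,h(x,y)\le d^2+\sum_{z,z'\in N(x)\setminus\{y\}}\min\{h(z,x),h(z',x)\}.\tag{6}
$$

Root the tree at a leaf. For a non-root vertex $x$ with parent $x'$, put $a_x=h(x,x')$ and $b_x=h(x',x)$. Let $s_x=\sum_c a_c$, summed over the $d-1$ children $c$ of $x$. The sum in (6) is at most $(d-1)s_x$ when $y=x'$, and at most $b_x+ds_x$ when $y$ is a child. Hence

$$
a_x\le d+\tfrac12s_x,\qquad\sum_c b_c\le\tfrac12\,(d^2+b_x+ds_x).
$$

Let $a=\sum_xa_x$ and $b=\sum_xb_x$, and sum both inequalities over non-root $x$. The first gives $a\le2n+a/2$, so $a\le4n$. The root reaches its child in one step, so the second gives $b-1\le\frac12\bigl(\Delta(2n-2)+b+\Delta a\bigr)$, whence $b\le6\Delta n$. Thus $a+b\le8\Delta n$. ∎

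### C. Hitting a set [4, Theorem 6.2]

*Let $\gamma=\log_\Delta\frac{\Delta^2}{2\Delta-1}\in(0,1)$. From any vertex, the CRW can visit a nonempty set $S$ at a positive time whose expectation is at most $8\,\pi(S)^{-\gamma}t_{\rm rel}\ln n$.*

We follow the outline of [4], with Minkowski's inequality in place of their induction. On $[1/\Delta,1]$ we have $a^{\gamma-1}\le2-a$, because the left side is convex and equality holds at both ends.

Let $Y,Y'$ be the two offers at some vertex, and let $f\ge0$. Then $a(s):=\mathbb P(f(Y)>s)$ lies in $\{0\}\cup[1/\Delta,1]$. Applying Minkowski's inequality to $f=\int_0^\infty\mathbf 1_{\{f>s\}}\,ds$ gives

$$
\bigl(\mathbb E f(Y)^{1/\gamma}\bigr)^\gamma\le\int_0^\infty a(s)^\gamma\,ds\le\int_0^\infty\bigl(2a(s)-a(s)^2\bigr)\,ds=\mathbb E\max\{f(Y),f(Y')\}.
$$

Take $f=P^{t-1}(\cdot,S)^\gamma$ and choose the offer with the larger value of $f$. By induction on $t$, the CRW from $x$ can be in $S$ at time $t$ with probability at least $P^t(x,S)^\gamma$.

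Let $Q=(I+P)/2$ and $T=\lceil3t_{\rm rel}\ln n\rceil$. The standard estimate $|Q^T(x,y)/\pi(y)-1|\le e^{-T/t_{\rm rel}}/\min_z\pi(z)$ [6, Section 12.2] has right side at most $1/n$. So $(PQ^T)(x,S)\ge\frac23\pi(S)$ for every $x$.

Since $PQ^T$ is a convex combination of $P,\dots,P^{T+1}$, some $1\le t\le T+1$ has $P^t(x,S)\ge\frac23\pi(S)$. From any vertex, an attempt of length at most $T+1\le5t_{\rm rel}\ln n$ therefore succeeds with probability at least $\frac23\pi(S)^\gamma$. Repeating until success proves the bound. ∎
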